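\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{A Short Derivation of the Bit-level Decoding Region of Algebraic Soft-Decision Decoding of Reed-Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Jiang and Narayanan on the decoding region of algebraic soft-decision decoding of Reed-Solomon codes over a channel with bit errors and bit erasures. The decoding condition is divided by the score. Three counting inequalities then show that a single pattern of errors and erasures minimizes the score and, at the same time, maximizes the cost per unit of score. This comparison replaces the exchange arguments of the original proof. It holds for every rate and every multiplicity parameter, and it covers finite and infinite cost together. It also gives the exact region when the errors and erasures outnumber the code symbols, a range in which the original formula is only an inner bound. The linear region of high rate codes and the monotonicity in the multiplicity parameter are recovered as well.
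\end{abstract}

\section{Introduction}
\label{sec:intro}

Reed-Solomon (RS) codes are defined over large fields, but their symbols are usually transmitted as bits. A decoder that discards a whole symbol because one bit is unreliable therefore wastes information. Algebraic soft-decision decoding (ASD), which Koetter and Vardy \cite{kv} developed from the list decoders of Sudan \cite{sudan} and Guruswami and Sudan \cite{gs}, can avoid this loss by interpolating through several candidates for the same symbol.

The guarantee of ASD depends on the score $S$ and the cost $C$ produced by a multiplicity assignment strategy (MAS). The transmitted codeword is listed whenever $T(S)>C$, where $T$ counts monomials. McEliece \cite{mceliece} studied this count for hard-decision decoding and proved that the decoding radius is monotone in the multiplicity. Duggan and Barg \cite{db} estimated the radius of ASD over additive noise channels. Jiang and Narayanan \cite{jn} introduced a MAS for bit errors and bit erasures and determined which numbers $e$ of errors and $f$ of erasures it is guaranteed to handle. This decoding region \cite[Theorem~8]{jn} is their central result, and the analysis of their bit-level generalized minimum distance decoder rests on it. Nguyen, Pfister and Narayanan \cite{npn} later expressed the ASD condition for high rate codes as a bound on an additive distortion, quoting the bit-level region from \cite{jn}. We know of no derivation of the full region other than the original one.

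The difficulty lies in finding the worst received word. Recovering an erased bit raises the score, but it also raises the cost, so the word of least score is not the word of greatest cost. In \cite[Lemmas~7--9 and Theorem~5]{jn} this is resolved by local changes. A lower bound on the score of a decodable word first controls the slope of $T$. Three cases then describe the recovery of an erasure, and three more describe the transfer of an erasure between symbols. Finally, these moves are iterated until the worst pattern is reached.

In this paper, we write the condition as $T(S)/S>C/S$. The left side is nondecreasing in $S$, term by term. The right side is bounded, by direct counting, by a nonincreasing function of $S$, and the word of least score attains this bound. Every word is thus compared with the worst one in a single step, with no moves and no slope estimate. The nearest precursor of this idea is \cite[Lemma~7]{jn}, where a \emph{lower} bound on $C/S$ rules out words of small score. The MAS, the worst pattern and the formulas for $e+f$ up to the code length are all due to \cite{jn}. Our contribution is the comparison, together with the exact region for larger $e+f$.

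Section~\ref{sec:review} recalls ASD and proves its decoding condition. Section~\ref{sec:region} gives the comparison, derives the regions for infinite and finite cost, and then treats high rate codes and monotonicity. Section~\ref{sec:conclusion} concludes. No result of \cite{jn} is assumed. Its separate optimality results for erasure channels and the binary symmetric channel are not needed and are not revisited.

\section{Reed-Solomon Codes and the Decoding Condition}
\label{sec:review}

This section fixes the notation and the meaning of decodability. We write $x^+=\max\{x,0\}$.

\subsection{Codes and Decoder}

Let $\gamma_1,\dots,\gamma_N$ be distinct elements of $GF(2^m)$, where $m\ge2$. Let $2\le K\le N$, and put
\[
\kappa=K-1,\qquad R=K/N .
\]
The $(N,K)$ RS code consists of the vectors $(g(\gamma_1),\dots,g(\gamma_N))$ with $\deg g\le\kappa$. Each symbol is sent as $m$ bits.

A MAS assigns a nonnegative integer $\mu_j(\alpha)$ to each position $j$ and field element $\alpha$. The decoder finds a nonzero polynomial $\mathcal A(X,Y)$ of least $(1,\kappa)$-weighted degree that vanishes with multiplicity at least $\mu_j(\alpha)$ at every point $(\gamma_j,\alpha)$. It lists all $g$ with $\deg g\le\kappa$ and $\mathcal A(X,g(X))=0$.

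\subsection{Score, Cost and Certain Decodability}

For the transmitted polynomial $g$, the score and the cost are
\[
S=\sum_j\mu_j(g(\gamma_j)),\qquad C=\sum_{j,\alpha}\binom{\mu_j(\alpha)+1}{2}.
\]
For real $S\ge0$, let
\begin{equation}\label{eq:T}
T(S)=\sum_{i\ge0}(S-i\kappa)^+ .
\end{equation}
Summing the positive terms gives the form used in \cite{jn}:
\begin{equation}\label{eq:pieces}
T(S)=(a+1)\Bigl(S-\frac{a\kappa}{2}\Bigr)\quad\text{for } a\kappa\le S\le(a+1)\kappa,\quad a=0,1,\dots
\end{equation}

\begin{lem}[Koetter and Vardy \cite{kv}]\label{lem:kv}
If $T(S)>C$, the transmitted codeword is on the list.
\end{lem}
\begin{proof}
There are $T(S)$ monomials of weighted degree less than $S$, and the interpolation imposes $C$ homogeneous linear conditions. So $\mathcal A$ has weighted degree less than $S$. Then $\mathcal A(X,g(X))$ has degree less than $S$ and is divisible by $\prod_j(X-\gamma_j)^{\mu_j(g(\gamma_j))}$, which has degree $S$. Hence it is zero.
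\end{proof}

The MAS below has an even parameter $M\ge2$. We use the notion of decodability of \cite[Definitions~3 and~4]{jn}.

\begin{defn}\label{def:dec}
A received word is \emph{certainly decodable} with parameter $M$ if $T(S)>C$. It is certainly decodable with \emph{infinite cost} if $S>0$ and $S\ge\sqrt{2\kappa C}$ for all sufficiently large $M$.
\end{defn}

The second condition implies the first for those $M$, because $T(S)>\int_0^\infty(S-x\kappa)^+dx=S^2/(2\kappa)$ when $S>0$. As in \cite{jn}, the ``only if'' statements below concern these conditions. The decoder may also succeed on other words.

\section{Decoding Region over the Mixed Channel}
\label{sec:region}

We first identify the worst received word, and then evaluate the decoding conditions on that word alone.

\subsection{The MAS and its Worst Case Pattern}

Each bit is received correctly, flipped or erased. A symbol is \emph{erroneous} if it contains a flipped bit. The \emph{candidates} for a received symbol are the field elements that agree with it in all unerased bits.

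\smallskip
\noindent\emph{\underline{Multiplicity Assignment Strategy}} \cite{jn}: A symbol with $f_j$ erased bits has \emph{weight} $w_j=(1-f_j/2)^+\in\{1,\frac12,0\}$. Each of its candidates receives multiplicity $Mw_j$, and all other field elements receive zero.
\smallskip

Call a symbol \emph{active} if its weight is positive. For a received word, let
\[
n=\text{number of active symbols},\qquad w=\sum_j w_j,\qquad s=\sum_{j\text{ not erroneous}}w_j .
\]
An active symbol has $1/w_j$ candidates, so it costs $\frac M2(Mw_j+1)$. Therefore
\begin{equation}\label{eq:SC}
S=Ms,\qquad C=\frac M2(Mw+n).
\end{equation}

\begin{defn}
An \emph{$(e,f)$-word} is a received word with at most $e$ flipped bits and at most $f$ erased bits. The \emph{decoding region} $D(M)$ is the set of pairs $(e,f)$ of nonnegative integers for which every $(e,f)$-word is certainly decodable with parameter $M$. The region $D(\infty)$ is defined in the same way for infinite cost.
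\end{defn}

If $2e+f\ge2N$, some $(e,f)$-word has an error or two erasures in every symbol. Its score is zero, so the pair lies in none of these regions. If $2e+f<2N$, we form the \emph{spread word}: flip one bit in each of $e$ symbols, and distribute $f$ erasures as evenly as possible over the other $N-e$ symbols. Its parameters carry the subscript $0$.

\begin{thm}\label{thm:worst}
Let $2e+f<2N$. The spread word has
\begin{equation}\label{eq:spread}
s_0=N-e-\frac f2,\qquad w_0=N-\frac f2,\qquad n_0=N-(e+f-N)^+ .
\end{equation}
If it is certainly decodable, with parameter $M$ or with infinite cost, then so is every $(e,f)$-word.
\end{thm}
\begin{proof}
Every $(e,f)$-word satisfies
\begin{equation}\label{eq:counts}
s\ge N-e-\frac f2,\qquad w\le s+e,\qquad n\le\min\{N,\,2s+e\}.
\end{equation}
Indeed, an erased bit lowers $w$ by at most $\frac12$, the erroneous symbols have total weight at most $e$, and an active symbol either is erroneous or contributes at least $\frac12$ to $s$.

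For the spread word, all three are equalities. No symbol has more than two erasures, and the $e$ erroneous symbols have weight one; this gives the first two. For the third, either every symbol is active (when $e+f\le N$), or every active symbol without an error has weight $\frac12$ (when $e+f>N$). This proves \eqref{eq:spread}.

Since $s\ge s_0>0$, it follows from \eqref{eq:SC} and \eqref{eq:counts} that
\[
\frac{2C}{S}=\frac{Mw+n}{s}
\le M+\frac{Me}{s_0}+\min\Bigl\{\frac N{s_0},\,2+\frac e{s_0}\Bigr\}
=\frac{2C_0}{S_0}.
\]
Thus $S\ge S_0$ and $C/S\le C_0/S_0$. The conditions in Definition~\ref{def:dec} read
\[
\sum_{i\ge0}\Bigl(1-\frac{i\kappa}{S}\Bigr)^{+}>\frac CS
\qquad\text{and}\qquad
\frac{S}{2\kappa}\ge\frac CS ,
\]
and both left sides are nondecreasing in $S$. So each condition passes from the spread word to every $(e,f)$-word.
\end{proof}

\begin{rem}
Theorem~\ref{thm:worst} contains \cite[Theorem~5]{jn}. The proof uses only that at most $e$ symbols are erroneous, so the regions are unchanged if $e$ counts symbol errors.
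\end{rem}

\subsection{The Region for Infinite Cost}

\begin{thm}\label{thm:inf}
Let $2e+f<2N$. Then $(e,f)\in D(\infty)$ if and only if
\begin{equation}\label{eq:inf}
e<N-\frac f2-\sqrt{(K-1)\Bigl(N-\frac f2\Bigr)} .
\end{equation}
\end{thm}
\begin{proof}
For the spread word, $S_0\ge\sqrt{2\kappa C_0}$ means $s_0^2\ge\kappa(w_0+n_0/M)$. As $n_0>0$, this holds for all large $M$ exactly when $s_0^2>\kappa w_0$, which is \eqref{eq:inf}. Apply Theorem~\ref{thm:worst}.
\end{proof}

For $e+f\le N$ this is \cite[Theorem~6]{jn}. For $e+f>N$, only the sufficiency of \eqref{eq:inf} is shown there.

\subsection{The Region for Finite Cost}

We come to the main theorem.

\begin{thm}\label{thm:main}
Let $M\ge2$ be even and $2e+f<2N$. Then $(e,f)\in D(M)$ if and only if
\begin{equation}\label{eq:main}
e<N-\frac f2-\frac{\hat a(\hat a+1)(K-1)/2+C_0}{M(\hat a+1)},
\end{equation}
where
\begin{equation}\label{eq:C0}
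C_0=\frac12(N-f)M(M+1)+f\frac M2\Bigl(\frac M2+1\Bigr)-\frac M2(e+f-N)^+
\end{equation}
and $\hat a=\bigl\lfloor\frac12\bigl(-1+\sqrt{1+8C_0/(K-1)}\,\bigr)\bigr\rfloor$.
\end{thm}
\begin{proof}
By \eqref{eq:SC} and \eqref{eq:spread}, the spread word has score $S_0=M(N-e-f/2)$ and cost \eqref{eq:C0}. By Theorem~\ref{thm:worst}, $(e,f)\in D(M)$ if and only if $T(S_0)>C_0$.

It remains to invert the strictly increasing function $T$, as in \cite{jn}. The number $\hat a$ is the largest integer $a$ with $T(a\kappa)=a(a+1)\kappa/2\le C_0$. So $T$ takes the value $C_0$ on the piece $a=\hat a$ of \eqref{eq:pieces}, at the point $\hat a\kappa/2+C_0/(\hat a+1)$. Inequality \eqref{eq:main} says that $S_0$ exceeds this point.
\end{proof}

\begin{rem}
For $e+f\le N$ the last term of \eqref{eq:C0} vanishes, and we obtain \cite[Theorem~8]{jn}. The only pair in that range with $2e+f\ge2N$ is $(N,0)$, which lies in no region and violates both \eqref{eq:inf} and \eqref{eq:main}. For $e+f>N$, omitting the last term of \eqref{eq:C0} overestimates the cost. The formula of \cite{jn} therefore remains sufficient in that range, as stated there, but it need not be necessary.
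\end{rem}

\begin{exa}
Take RS$(63,23)$ with $M=4$ and $e=0$. For $f=70$ we have $S_0=112$ and $T(S_0)=342>336=C_0$. For $f=71$ we have $S_0=110$ and $T(S_0)=330=C_0$. The erasure radius is thus $70$. Without the last term of \eqref{eq:C0}, the inequality holds at $f=68$ and fails at $f=69$ and $f=70$.
\end{exa}

\subsection{High Rate Codes and Monotonicity}

The proof of the main theorem is complete. The two remaining properties of the region in \cite{jn} follow by separating the first $M+1$ terms of \eqref{eq:T} from the others. For real $y$, put $U(y)=\sum_{i\ge1}(y-i\kappa)^+$.

\begin{lem}\label{lem:split}
A received word is certainly decodable with parameter $M$ if and only if
\begin{equation}\label{eq:split}
2s-\kappa+\frac{2\,U\bigl(M(s-\kappa)\bigr)}{M(M+1)}>w+\frac{n-w}{M+1}.
\end{equation}
\end{lem}
\begin{proof}
The right side equals $C/\binom{M+1}2$, and it is at least $s$ because $n\ge w\ge s$. If $s\ge\kappa$, the terms $i=0,\dots,M$ of $T(Ms)$ add up to $\binom{M+1}2(2s-\kappa)$, and the others add up to $U(M(s-\kappa))$. So the left side equals $T(S)/\binom{M+1}2$. If $s<\kappa$, both conditions fail: the left side is $2s-\kappa<s$, and $T(S)\le\sum_{i\ge0}(Ms-is)^+=\binom{M+1}2s\le C$.
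\end{proof}

\begin{cor}\label{cor:high}
At every rate, $(e,f)\in D(M)$ whenever
\begin{equation}\label{eq:linear}
2e+\frac{M+2}{2(M+1)}\,f<N-K+1 .
\end{equation}
If $R\ge\frac{M}{M+1}+\frac1N$, this condition is also necessary.
\end{cor}
\begin{proof}
Condition \eqref{eq:linear} implies $2e+f<2N$. It is \eqref{eq:split} for the spread word, with the $U$ term deleted and $n_0$ replaced by $N$. Since $U\ge0$ and $n_0\le N$, it is sufficient by Theorem~\ref{thm:worst}.

Conversely, let $(e,f)\in D(M)$. The rate condition says $M(N-\kappa)\le\kappa$, so the $U$ term is zero. Then \eqref{eq:split} gives $s_0>\kappa\ge2N/3$. Hence $e+f\le2(N-s_0)<N$ and $n_0=N$, so \eqref{eq:split} is exactly \eqref{eq:linear}.
\end{proof}

For $M=2$ this is the region $e<\frac12(N-K+1)-\frac f3$ of \cite[Theorem~7 and Corollary~4]{jn}. The criterion \eqref{eq:split} without its $U$ term is the one used for high rate codes in \cite{npn}.

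\begin{thm}\label{thm:mono}
A word that is certainly decodable with parameter $M$ is certainly decodable with every larger even parameter. In particular, $D(M)\subseteq D(M+2)$.
\end{thm}
\begin{proof}
The numbers $s,w,n$ do not depend on $M$, and the right side of \eqref{eq:split} is nonincreasing in $M$. A decodable word has $s>\kappa$. With $y=M(s-\kappa)$, the $U$ term equals
\[
2(s-\kappa)^2\cdot\frac{M}{M+1}\cdot\frac{U(y)}{y^2}.
\]
For $a\kappa<y<(a+1)\kappa$ we have $U(y)=ay-a(a+1)\kappa/2$, so $U(y)/y^2$ has derivative $a((a+1)\kappa-y)/y^3\ge0$. Since $U$ is continuous, the left side of \eqref{eq:split} is nondecreasing in $M$.
\end{proof}

This is \cite[Theorem~9]{jn}. The monotonicity of $U(y)/y^2$ is a continuous form of the inequality used by McEliece \cite{mceliece} and adapted in \cite[Lemma~10]{jn}.

\section{Conclusion}
\label{sec:conclusion}

We have derived the bit-level decoding region of Jiang and Narayanan from the three counts in \eqref{eq:counts}. They show that the spread word has both the least score and the greatest ratio of cost to score, so it is the only word that has to be tested. The comparison uses nothing about $T$ except that $T(S)/S$ is nondecreasing. For this reason it covers all rates, finite and infinite cost, and the range $e+f>N$ with one argument.

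\end{document}
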